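\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ATL}{\textsf{ATL}}
\newcommand{\ATLs}{\textsf{ATL}$^*$}
\newcommand{\CTLs}{\textsf{CTL}$^*$}
\newcommand{\LTL}{\textsf{LTL}}
\newcommand{\CGS}{\textsf{CGS}}
\newcommand{\PSPACE}{\textsc{Pspace}}
\newcommand{\EXP}{\textsc{Exptime}}
\newcommand{\TWOEXP}{\textsc{2Exptime}}
\newcommand{\THREEEXP}{\textsc{3Exptime}}
\newcommand{\Ag}{\mathit{Ag}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\Dc}{\mathit{Dc}}
\newcommand{\Lab}{\mathit{Lab}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\GS}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\str}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\F}{\mathsf{F}\,}
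\newcommand{\G}{\mathsf{G}\,}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\End}{\mathsf{End}\,}
\newcommand{\p}[1]{\mathit{#1}}

\title{On the Complexity of \ATLs\ Satisfiability\\ over Turn-Based and Bounded-Action Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Satisfiability of the alternating-time temporal logic \ATLs\ over concurrent game structures was shown to be \TWOEXP-complete by Schewe in 2008. His method gives every agent new actions at every state, so it applies neither to turn-based games nor to games with a fixed number of actions. We show that over each of these two classes the problem is \THREEEXP-complete, already for two agents, and that smallest models can be triply exponential. More generally, we classify all the restrictions on the numbers of actions that the agents may have at a state. Satisfiability is \PSPACE-complete if no agent ever has a choice. It is \TWOEXP-complete if only one agent has choices, or if the agents that have choices are not restricted at all. In every other case it is \THREEEXP-complete. For turn-based games, the third exponential disappears if a bound, given in binary, is imposed on the time an agent waits for its turn.
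\end{abstract}

\section{Introduction}

\emph{Satisfiability checking} asks whether a specification is met by any system at all. It is the basic consistency test for requirements, and a constructive solution to it is a synthesis procedure. For the temporal logics \LTL\ and \CTLs, the problem is complete for \PSPACE~\cite{SC85} and \TWOEXP~\cite{VS85,EJ99}, respectively. When a system consists of several agents, the standard specification language is the alternating-time temporal logic \ATLs~\cite{AHK02}. It extends \CTLs\ with formulas $\str{A}\psi$, stating that the coalition $A$ has a strategy to enforce $\psi$. Its models are \emph{concurrent game structures}, in which the agents choose their actions simultaneously.

The classical way to decide \ATLs\ is to translate it, with a doubly exponential blowup, into the alternating-time $\mu$-calculus~\cite{AHM01}, whose satisfiability problem is in \EXP~\cite{SF06}. This takes triply exponential time. Schewe~\cite{Sch08} removed one exponential, showing that \ATLs\ satisfiability is no harder than \CTLs\ satisfiability. His proof \emph{widens} a model: actions are duplicated until each strategy required by the formula can run along branches of its own.

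Widening destroys the two restrictions most often placed on games in verification and synthesis. In a \emph{turn-based} game, only one agent has a choice at each state. In a \emph{bounded-action} game, the agents use an action alphabet fixed in advance. Laroussinie and Markey~\cite{LM13} studied both classes for the more expressive logic \ATL\ with strategy contexts. There, either restriction makes satisfiability easier, turning an undecidable problem into a decidable, non-elementary one. For \ATLs\ itself, the lower bound inherited from \CTLs\ is \TWOEXP, while the route through the $\mu$-calculus costs three exponentials. To our knowledge, the exact complexity has not been determined for either class.

We close this gap, and find that for \ATLs\ the restrictions make satisfiability \emph{harder}. Over turn-based games it is \THREEEXP-complete, already for two agents, and the same holds over concurrent games with two actions per agent. Both results are instances of a trichotomy (Theorem~\ref{thm:main}) covering every class of games defined by a condition on the numbers of actions available at a state. Once two agents have choices, \emph{every} such condition that restricts them raises the complexity to \THREEEXP. In all these cases, smallest models can have triply exponentially many states (Corollary~\ref{cor:size}). We also locate the source of the extra exponential in turn-based games: an agent may have to wait very long for its turn, while the strategies required of it accumulate. If the waiting time is bounded by a number given in binary, the problem is \TWOEXP-complete (Theorem~\ref{thm:wait}). This covers strictly alternating games.

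\medskip
\noindent\textbf{Related work.}
Satisfiability of the fragment \ATL\ is \EXP-complete~\cite{GD06,WLWW06}. Schewe's bound extends to One-Goal Strategy Logic~\cite{MMPV17}, whereas full Strategy Logic is as hard as second-order arithmetic~\cite{Psh26}. These results concern unrestricted concurrent games.

The closest lower bound is the \THREEEXP-hardness of \ATLs\ \emph{module checking}, due to Bozzelli and Murano~\cite{BM17}. We use their technique of comparing two addresses of $2^n$ bits by a strategic quantifier, with one address replicated in a side subtree. Side branches for checking counters go back to Vardi and Stockmeyer~\cite{VS85}. In~\cite{BM17}, a strategy steers the play from a tape cell to the matching cell of the next configuration. This is sound because the trees in module checking are obtained by pruning a given structure. A model of a formula, however, may offer each strategy a different copy of the next configuration. In our reduction the opponent selects the second cell, and the quantified agent only has to exhibit a digit at which the two addresses differ.

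For the upper bounds, our certificates are essentially runs of the automata of Schewe and Finkbeiner~\cite{SF06}. Lemma~\ref{lem:small} extends the voting constructions of~\cite{GD06,SF06} to games in which only some agents may receive new actions. The proof of Theorem~\ref{thm:wait} applies Schewe's widening to one agent at a time.

\section{Preliminaries}

Throughout, $\Ag$ is a fixed finite nonempty set of agents, and $[k]=\{1,\ldots,k\}$. A \emph{profile} $m$ assigns to each agent $i$ a positive integer $m(i)$, its number of actions. Profiles are ordered componentwise. We write $\one$ for the least profile, and $m^{+i}$ for the result of increasing $m(i)$ by one. For $A\subseteq\Ag$, the set of \emph{$A$-decisions} over $m$ is $\Dc_A(m)=\prod_{i\in A}[m(i)]$. A \emph{decision} is an element of $\Dc(m)=\Dc_{\Ag}(m)$. A decision $d$ is an \emph{extension} of its restriction $d|_A$.

\subsection{Concurrent Game Structures}

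\begin{definition}[\CGS~\cite{AHK02}]
A \emph{concurrent game structure} (\CGS) over a finite set $\AP$ of propositions is a tuple $\GS=\langle S,s_0,\Lab,(m_s)_{s\in S},\tau\rangle$. Here $S$ is a countable set of states, $s_0$ is the initial state, $\Lab:S\to2^{\AP}$ is a labeling, $m_s$ is a profile, and $\tau$ maps each state $s$ and each $d\in\Dc(m_s)$ to a \emph{successor} $\tau(s,d)\in S$. We assume that all states are reachable from $s_0$.
\end{definition}

A \emph{play} is an infinite sequence $\pi=\pi(0)\pi(1)\ldots$ of states, each a successor of the previous one. A \emph{track} is a nonempty finite prefix of a play. A \emph{strategy} $f$ for $A$ maps each track to an $A$-decision over the profile of its last state. A play $\pi$ is an \emph{outcome} of $f$ if for every $j$ we have $\pi(j+1)=\tau(\pi(j),d)$ for some extension $d$ of $f(\pi(0)\ldots\pi(j))$.

\subsection{The Logic \ATLs}

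Formulas are generated by
\[
\psi::=\mathtt{true}\mid p\mid\neg\psi\mid\psi\vee\psi\mid\X\psi\mid\psi\U\psi\mid\str{A}\psi\qquad(p\in\AP,\ A\subseteq\Ag).
\]
They are evaluated on plays. Propositions, connectives and temporal operators have their \LTL\ meaning. A play $\pi$ satisfies $\str{A}\psi$ if $A$ has a strategy all of whose outcomes from $\pi(0)$ satisfy $\psi$. We use the usual abbreviations $\F$ and $\G$, and write $\oplus$ for exclusive or. The path quantifiers of \CTLs\ are $\A=\str{\emptyset}$ and $\E=\str{\Ag}$.

Formulas of the form $\str{A}\psi$ are called \emph{basic}. A \emph{state formula} is a Boolean combination of propositions and basic formulas; its truth depends only on the first state of the play. The structure $\GS$ is a \emph{model} of a state formula $\varphi$ if $\varphi$ holds at $s_0$. We write $[\psi]$ for the \LTL\ formula obtained from $\psi$ by regarding its maximal basic subformulas as propositions.

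\subsection{Satisfiability over a Set of Profiles}

Let $D$ be a nonempty set of profiles. A \emph{$D$-structure} is a \CGS\ with $m_s\in D$ for all states $s$. The problem $\Sat(D)$ asks whether a given state formula has a \emph{$D$-model}, that is, a model which is a $D$-structure. For turn-based games, $D$ consists of the profiles with at most one entry greater than $1$. For games with an alphabet of $k$ actions, $D=[k]^{\Ag}$.

Adding a copy of an action changes neither the plays nor the sets of outcomes that strategies can produce. Hence $\Sat(D)$ is unchanged if $D$ is replaced by its downward closure, and \emph{from now on $D$ is downward closed}. An agent $i$ is \emph{active} if $\one^{+i}\in D$. The set $D$ is \emph{unconstrained} if it contains every profile that gives one action to each inactive agent.

\begin{theorem}\label{thm:main}
For every nonempty downward closed set $D$ of profiles, $\Sat(D)$ is
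\begin{enumerate}
\item \PSPACE-complete if no agent is active;
\item \TWOEXP-complete if exactly one agent is active, or if several are and $D$ is unconstrained;
\item \THREEEXP-complete otherwise.
\end{enumerate}
In particular, for $|\Ag|\ge2$, satisfiability of \ATLs\ is \THREEEXP-complete over turn-based games, and over games with $k$ actions per agent for each fixed $k\ge2$.
\end{theorem}

The first two cases follow from known results (Subsection~\ref{sec:easy}). The third follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\section{Decision procedures}

This section contains the upper bounds. Subsection~\ref{sec:cert} characterizes the models of a formula by certificates, and Subsection~\ref{sec:upper} derives a triply exponential algorithm for every $D$. Subsections~\ref{sec:easy} and~\ref{sec:wait} treat the cases of lower complexity.

We use deterministic parity word automata (DPA). A run is accepting if the highest color that it sees infinitely often is even. We rely on two standard facts.
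\begin{description}
\item[(F1)] A nondeterministic B\"uchi automaton with $k$ states can be turned into an equivalent DPA with $2^{O(k\log k)}$ states and $O(k)$ colors, in time polynomial in these numbers and the alphabet size~\cite{Pit07}. With~\cite{VW94}, this yields for each \LTL\ formula $\psi$, in doubly exponential time, a DPA with $2^{2^{O(|\psi|)}}$ states and $2^{O(|\psi|)}$ colors.
\item[(F2)] In a parity game with countably many vertices and finitely many colors, each vertex is won by one player, and each player has a positional strategy that wins from all of that player's winning vertices~\cite{Zie98}. Parity games with $v$ vertices and $k$ colors, and Streett games with $v$ vertices and $k$ pairs, can be solved in time $(vk)^{O(k)}$~\cite{PP06}.
\end{description}

\subsection{From \ATLs\ to certificates}\label{sec:cert}

Fix a state formula $\varphi$. Let $\AP$ be the set of its propositions and $B$ the set of its basic subformulas, which we may assume nonempty. Put $\Sigma=2^{\AP\cup B}$. For each $\theta=\str{A}\psi$ in $B$, take two disjoint copies of a DPA for $[\psi]$ over $\Sigma$. The \emph{positive} copy is left unchanged. In the \emph{negative} copy all colors are increased by one, so that it recognizes $\neg[\psi]$.

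Let $Q$ be the set of states of all these copies, and $\delta:Q\times\Sigma\to Q$ their joint transition function. We call the elements of $Q$ \emph{obligations}, and write $A_q$ for the coalition of the basic formula from which $q$ comes. For $\lambda\in\Sigma$, the set $\p{init}(\lambda)\subseteq Q$ contains, for each $\theta\in B$, the initial state of the positive copy if $\theta\in\lambda$, and that of the negative copy otherwise.

A map $\rho:\Dc(m)\to2^Q$ \emph{serves} an obligation $q$ if
\begin{itemize}
\item $q$ is positive, and there is an $A_q$-decision all of whose extensions $d$ satisfy $q\in\rho(d)$; or
\item $q$ is negative, and every $A_q$-decision has an extension $d$ with $q\in\rho(d)$.
\end{itemize}

\begin{definition}[Certificates]
A \emph{certificate} on $\GS$ assigns to each state $s$ a letter $\lambda_s\in\Sigma$ with $\lambda_s\cap\AP=\Lab(s)$, a set $O_s\subseteq Q$, and a map $\rho_s:\Dc(m_s)\to2^Q$, such that:
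\begin{description}
\item[(C1)] $\lambda_{s_0}$ satisfies $[\varphi]$, and $\p{init}(\lambda_s)\subseteq O_s$ for all $s$;
\item[(C2)] $\rho_s$ serves every obligation in $O_s$;
\item[(C3)] if $q\in\rho_s(d)$, then $\delta(q,\lambda_s)\in O_{\tau(s,d)}$;
\item[(C4)] for every \emph{thread}, that is, every sequence $(t_j,d_j,q_j)_{j\ge0}$ with $q_j\in\rho_{t_j}(d_j)$, $t_{j+1}=\tau(t_j,d_j)$ and $q_{j+1}=\delta(q_j,\lambda_{t_j})$, the run $q_0q_1\ldots$ is accepting.
\end{description}
\end{definition}

\begin{lemma}\label{lem:cert}
$\GS$ is a model of $\varphi$ iff it has a certificate. In every certificate, $\lambda_s\cap B$ is the set of formulas of $B$ that hold at $s$.
\end{lemma}

\begin{proof}
Given a certificate, we show by induction on $\theta=\str{A}\psi\in B$ that $\theta$ holds at $s$ iff $\theta\in\lambda_s$. By (C1), it follows that $\GS$ is a model. The induction hypothesis implies that a play satisfies $\psi$ iff its sequence of letters satisfies $[\psi]$.

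If $\theta\in\lambda_s$, run the positive copy along the tracks from $s$. Its current state $q$ is determined by the track, and initially belongs to $O_s$. At a state $t$ with $q\in O_t$, let $A$ play a decision witnessing that $\rho_t$ serves $q$. By (C3), this can go on forever, and each outcome carries a thread. By (C4), each outcome satisfies $\psi$. If $\theta\notin\lambda_s$, run the negative copy, and consider any strategy of $A$. By (C2) and (C3), its decisions can be extended, step by step, so as to form a thread. The resulting outcome violates $\psi$.

Conversely, let $\GS$ be a model, and let $\lambda_s$ consist of the members of $\AP\cup B$ true at $s$. For $\theta=\str{A}\psi\in B$, consider the following parity game on pairs $(s,q)$, where $q$ ranges over the positive copy and gives the color. The coalition picks an $A$-decision, its opponent picks an extension $d$, and the game moves to $(\tau(s,d),\delta(q,\lambda_s))$. Fix positional winning strategies by (F2). As the automaton is deterministic, $\theta$ holds at $s$ iff the coalition wins from $(s,q)$ for the initial state $q$.

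Put $q$ in $O_s$ if the coalition wins from $(s,q)$, and put the negative twin of $q$ in $O_s$ otherwise. Let $\rho_s(d)$ consist of the obligations in $O_s$ for which $d$ agrees with the winner's strategy at the corresponding pair. Then (C1)--(C3) hold. A thread is a play that starts in a winning region and follows the winner's strategy, so (C4) holds too.
\end{proof}

\subsection{Upper bound for arbitrary sets of profiles}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $D$, the problem $\Sat(D)$ is in \THREEEXP. A formula that has a $D$-model has one with at most triply exponentially many states.
\end{theorem}

We first bound the number of actions without leaving $D$. By Dickson's lemma, there are finitely many minimal profiles outside $D$; in particular, $D$ is decidable. Let $c$ be the largest entry of these profiles ($c=1$ if there are none), and put $N=(|Q|+1)\,|Q|\,c^{|\Ag|}$.

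\begin{lemma}\label{lem:small}
For all $m\in D$ and $\rho:\Dc(m)\to2^Q$, there are $m'\in D$ with entries at most $N$, and $h:\Dc(m')\to\Dc(m)$, such that $\rho\circ h$ serves every obligation served by $\rho$.
\end{lemma}

\begin{proof}
Let $U=\{i\mid m(i)\ge c\}$ and $V=\Ag\setminus U$. Every profile that agrees with $m$ on $V$ belongs to $D$, because a minimal profile outside $D$ lying below it would also lie below $m$.

For each positive $q$ served by $\rho$, fix a witnessing $A_q$-decision $w_q$. For each negative $q$ served by $\rho$, fix a function $r_q$ that maps each $A_q$-decision to an extension $d$ with $q\in\rho(d)$. Identify $Q\times\Dc_V(m)$ with a cyclic group $\mathbb{Z}_K$. In $m'$, the agents of $V$ keep their actions, and the actions of each agent of $U$ are the pairs in $(Q\cup\{*\})\times\mathbb{Z}_K$. So $m'\in D$, and its entries are at most $N$.

Let $d'\in\Dc(m')$, with $d'(i)=(x_i,y_i)$ for $i\in U$. Let $(q,g)=\sum_{i\in U}y_i$. Define an auxiliary decision $e\in\Dc(m)$ as follows. For $i\in V$, let $e(i)=g(i)$. For $i\in U$, let $e(i)=w_{x_i}(i)$ if this is defined, and $e(i)=1$ otherwise. Now put
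\[
h(d')(i)=\begin{cases}
d'(i)&\text{if }i\in V,\\
r_q(e|_{A_q})(i)&\text{if }i\in U,\ x_i=*,\text{ and $r_q$ is defined},\\
e(i)&\text{otherwise.}
\end{cases}
\]
Observe that $h(d')|_U$ depends only on $d'|_U$. Let $p$ be an obligation served by $\rho$, and let $A=A_p$.

\emph{Case 1: $p$ is positive.} Let each $i\in A\cap U$ play $(p,0)$, and each $i\in A\cap V$ play $w_p(i)$. For every extension $d'$ of this $A$-decision, $h(d')$ extends $w_p$.

\emph{Case 2: $p$ is negative and $U\subseteq A$.} By the observation, an $A$-decision over $m'$ determines $e'=h(d')|_A$ for all its extensions $d'$. The other agents belong to $V$. If they play according to $r_p(e')$, then $h(d')=r_p(e')$.

\emph{Case 3: $p$ is negative and $U\not\subseteq A$.} Given an $A$-decision over $m'$, choose $g\in\Dc_V(m)$ that agrees with it on $A\cap V$. Let the agents of $U\setminus A$ play actions $(*,y_i)$ that make the sum equal to $(p,g)$. This determines $e'=e|_A$. Let the agents of $V\setminus A$ play according to $r_p(e')$. Since $r_p(e')$ extends $e'$, we again get $h(d')=r_p(e')$.

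In each case, $\rho\circ h$ serves $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take a $D$-model with a certificate. Apply Lemma~\ref{lem:small} at each state $s$, and compose both $\tau(s,\cdot)$ and $\rho_s$ with the resulting map. Every new thread projects to an old one. So we obtain a $D$-structure with a certificate in which all profiles have entries at most $N$.

We search for such a structure by a game between Builder and Pathfinder. Let $P_0=\emptyset$. In round $j$, Builder picks a letter $\lambda_j$, a profile $m_j\in D$ with entries at most $N$, and a map $\rho_j:\Dc(m_j)\to2^Q$ that serves all of $P_j\cup\p{init}(\lambda_j)$. Pathfinder picks $d_j\in\Dc(m_j)$. We put $R_j=\rho_j(d_j)$ and $P_{j+1}=\{\delta(q,\lambda_j)\mid q\in R_j\}$. Builder wins if $\lambda_0$ satisfies $[\varphi]$ and every sequence $q_kq_{k+1}\ldots$, with $q_j\in R_j$ and $q_{j+1}=\delta(q_j,\lambda_j)$ for all $j\ge k$, is accepting. A winning strategy of Builder is a tree-shaped $D$-structure with a certificate. Conversely, Builder wins by following a certificate with small profiles. So he wins iff $\varphi$ has a $D$-model.

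Let $M=2^{2^{O(|\varphi|)}}$ bound both $|Q|$ and $|\Sigma|$. Builder has $2^{M^{O(1)}}$ moves. A B\"uchi automaton over $\Sigma\times2^Q$ with $O(M^2)$ states can guess a non-accepting sequence together with its highest recurring color. By (F1), the game therefore becomes a parity game with $2^{M^{O(1)}}$ vertices and $M^{O(1)}$ colors. By (F2), it is solved in time $2^{M^{O(1)}}$. If Builder wins, then his vertices reachable under a positional winning strategy form a $D$-structure with a certificate, of the claimed size.
\end{proof}

\subsection{The first two cases of Theorem~\ref{thm:main}}\label{sec:easy}

Inactive agents can be erased from all coalitions. If no agent is active, each state has a single play, and $\Sat(D)$ is \LTL\ satisfiability, which is \PSPACE-complete~\cite{SC85}.

If $D$ is unconstrained, then $\Sat(D)$ is ordinary \ATLs\ satisfiability over the active agents, which is in \TWOEXP~\cite{Sch08}. (By Theorem~\ref{thm:upper} and duplication of actions, it makes no difference whether all agents and states share one action alphabet.) If only one agent is active, with at most $k$ actions, then $\Sat(D)$ is \CTLs\ satisfiability over $k$-ary trees. This is in \TWOEXP, by the exponential translation of \CTLs\ into alternating tree automata~\cite{KVW00}.

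For hardness we use \LTL\ realizability, which is \TWOEXP-hard~\cite{Ros92}. One input proposition $p$ suffices, as several inputs can be read in consecutive steps. An \LTL\ formula $\psi$ is realizable iff $\A\X\psi\wedge\A\G(\E\X p\wedge\E\X\neg p)$ has a model, and in that case it has a model in which one agent has two actions and the others have one. So $\Sat(D)$ is \TWOEXP-hard whenever some agent is active.

\subsection{Upper bound for turn-based games with bounded waiting}\label{sec:wait}

In a turn-based \CGS, each state can be given an \emph{owner}, such that the other agents have a single action there. The structure has \emph{waiting bound} $\ell$ if this can be done so that, on every play, each agent owns at least one of any $\ell$ consecutive states. For $\ell=|\Ag|$, the agents move in round-robin order.

\begin{theorem}\label{thm:wait}
Given a state formula $\varphi$ and a number $\ell\ge|\Ag|$ in binary, it is \TWOEXP-complete to decide whether $\varphi$ has a turn-based model with waiting bound $\ell$.
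\end{theorem}

\begin{proof}
A satisfiable \CTLs\ formula has a round-robin model: unwind a finite model, and assign owners by depth. This gives the lower bound~\cite{VS85}.

For the upper bound, define the \emph{team} of an obligation $q$ as $A_q$ if $q$ is positive, and as $\Ag\setminus A_q$ otherwise. Consider a state owned by $i$. If $i$ is in the team of $q$, then $\rho$ serves $q$ iff $q\in\rho(d)$ for some $d$. If not, then $\rho$ serves $q$ iff $q\in\rho(d)$ for all $d$. Obligations with empty team are handled by an \LTL\ formula $\Xi$. It is the conjunction of $[\varphi]$, of $\G(\theta\to[\psi])$ for all $\theta=\A\psi$ in $B$, and of $\G(\neg\theta\to\neg[\psi])$ for all $\theta=\E\psi$ in $B$.

The other obligations are held by \emph{tokens} in the following game, which starts with no tokens. In each round, Builder picks an owner $i$ and a letter $\lambda$. A new token is created for each obligation in $\p{init}(\lambda)$ with nonempty team. Among the tokens whose team contains $i$, Pathfinder \emph{selects} at most one, and the others are deleted. Every remaining token is then updated by $\delta(\cdot,\lambda)$. Builder wins if the owners respect the bound $\ell$, the letters satisfy $\Xi$, and every token that is never deleted goes through an accepting run.

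Suppose Builder has a winning strategy. It defines a tree-shaped turn-based \CGS\ with waiting bound $\ell$, in which the owner of a state has one action for each move of Pathfinder. By induction, a formula $\theta=\str{A}\psi\in B$ holds at a state iff it belongs to the letter there. Indeed, if the obligation for $\theta$ in $\p{init}(\lambda)$ has empty team, this follows from $\Xi$. Otherwise its team can select the new token at all the states that it owns, and then the token is never deleted. For a positive token, this is a strategy of $A$ enforcing $\psi$. For a negative token, it yields an outcome violating $\psi$ against each strategy of $A$. By $\Xi$, the structure is a model of $\varphi$.

Conversely, take a model with waiting bound $\ell$ and a certificate on it. Builder keeps track of a state $s$, initially $s_0$, such that all tokens hold obligations in $O_s$. He plays the owner of $s$ and the letter $\lambda_s$. If Pathfinder selects a token holding $q$, Builder takes a decision $d$ with $q\in\rho_s(d)$; otherwise he takes any $d$. He then moves to $\tau(s,d)$. By (C2), all remaining tokens hold obligations in $\rho_s(d)$, so (C3) preserves the invariant. By (C4), the tokens never deleted go through accepting runs, and by Lemma~\ref{lem:cert}, the letters satisfy $\Xi$.

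It remains to solve the game. After a round owned by $i$, at most one token has $i$ in its team, and each round creates at most $|B|$ tokens. So there are at most $r=|\Ag|(1+\ell|B|)$ tokens as long as the bound $\ell$ is respected. We store them in $r$ slots, and add counters for the waiting times and a DPA for $\Xi$. Since $r$ is at most exponential in the input, this arena is doubly exponential. Give each slot the color of its obligation, or a highest even color when it is empty or its token is being deleted. The winning condition is then a conjunction of $r+1$ parity conditions, hence a Streett condition with exponentially many pairs. By (F2), the game is solved in doubly exponential time.
\end{proof}

\section{\THREEEXP-hardness of constrained \ATLs\ satisfiability}

We now prove the lower bound in the third case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
If at least two agents are active and $D$ is not unconstrained, then $\Sat(D)$ is \THREEEXP-hard, even for formulas in which strategic quantifiers are nested to depth two.
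\end{theorem}

The reduction starts from the following game, which presents the computations of a Turing machine as a single sequence of symbols.

\begin{definition}[Shift games]
A \emph{shift game} consists of a number $n\ge1$ in unary, an alphabet $\Gamma$ with two distinguished letters $\#$ and $\iota$, and a table $\Delta:\Gamma^3\times\{0,1\}\to2^\Gamma$. Let $W=2^{2^n}$. A \emph{solution} is a map $f:\{0,1\}^+\to\Gamma$ such that, for all $\sigma_0\sigma_1\ldots\in\{0,1\}^\omega$, the letters $w_i=f(\sigma_0\ldots\sigma_i)$ satisfy:
\begin{description}
\item[(S1)] $w_0\ldots w_{W-1}=\#^{W-1}\iota$;
\item[(S2)] $w_{i+W}\in\Delta(w_i,w_{i+1},w_{i+2},\sigma_{i+W})$ for all $i\ge0$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:shift}
It is \THREEEXP-hard to decide whether a shift game has a solution.
\end{lemma}

\begin{proof}
\THREEEXP\ equals alternating doubly exponential space~\cite{CKS81}. So, for a language in \THREEEXP\ and an input word, we can compute in polynomial time a number $n$ and an alternating one-tape machine $\mathcal{M}$, with the input built in, such that $\mathcal{M}$ accepts iff the word is in the language. We may assume the following normal form. The machine starts in state $q_0$ on cell $0$ of a blank tape, and visits only the cells $0,\ldots,W-3$. Its states are deterministic, existential, universal or rejecting. An existential or universal state $q$ has two successor states $q^0,q^1$, and such a step changes neither the tape nor the head position. Every computation reaches a rejecting state or the accepting state, which is deterministic and repeats its configuration forever.

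Let $\Gamma$ consist of the tape symbols and the pairs (state, tape symbol). Let $\#$ be the blank and $\iota=(q_0,\#)$. If $y=(q,t)$, define $\Delta(x,y,z,\sigma)$ as $\emptyset$ for rejecting $q$, as $\{(q^0,t),(q^1,t)\}$ for existential $q$, and as $\{(q^\sigma,t)\}$ for universal $q$. In all other cases, it is the singleton containing the next content of a cell that holds $y$ and has neighbors $x$ and $z$. (For triples with several heads the value is irrelevant.)

Put $L=W-1$. Condition (S2) says that $w_{j+L}\in\Delta(w_{j-1},w_j,w_{j+1},\sigma_{j+L})$ for all $j\ge1$. Cut the sequence $w_0w_1\ldots$ into rows of length $L$. By (S1), the first row is blank and the second begins with $\iota$. The head never moves left from cell $0$, and never visits the last cell of a row. So the cells on the two sides of a row boundary do not affect each other. It follows by induction that the second row is the initial configuration, and that each later row is a successor configuration of the one before. Universal choices are made by the bits $\sigma_i$, and existential choices by $f$. The sequence can be continued forever iff no rejecting state appears. Hence a solution exists iff $\mathcal{M}$ accepts.
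\end{proof}

Fix a shift game and two distinct active agents $a$ and $b$. We build a formula $\Phi$ that encodes its solutions, provided that $a$ has essentially no choice at certain states. Afterwards we use $D$ to enforce this proviso.

\medskip
\noindent\textbf{Encoding of solutions.}
We use the propositions $\p{main}$, $\p{dig}$, $\p{car}$, $\p{ch}$, $\p{ok}$, $c_1,\ldots,c_n$, and the letters of $\Gamma$. States labeled $\p{main}$ are \emph{main states}. The \emph{index} of a state is the number in $\{0,\ldots,2^n-1\}$ written by $c_1,\ldots,c_n$, least significant bit first.

A play through main states is to consist of \emph{blocks} of $2^n$ states with indices $0,\ldots,2^n-1$. The \emph{address} of a block is the number below $W$ whose binary digit of weight $2^k$ is the value of $\p{dig}$ at index $k$. The \emph{carry} $\p{car}$ holds at index $k$ iff all lower digits are $1$. Block number $i$ is to have address $i\bmod W$. Its last state carries the letter $w_i$, and the bit $\sigma_i$ as the value of $\p{ch}$.

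At the end of a block, a play may \emph{leave} the main states for good. Every play gives an \emph{answer}. It consists of an index, given by the truth values of $\F\G c_1,\ldots,\F\G c_n$, and a digit, given by the truth value of $\F\G\p{dig}$. We shall require that a play leaving at the end of a block answers with a correct digit of the address of that block. The non-main part of a model is otherwise arbitrary.

\medskip
\noindent\textbf{Construction of the formula $\Phi$.}
We use these abbreviations:
\begin{align*}
\p{first}&:=\p{main}\wedge\textstyle\bigwedge_j\neg c_j, &
\p{last}&:=\p{main}\wedge\textstyle\bigwedge_jc_j,\\
\p{top}&:=\p{last}\wedge\p{car}\wedge\p{dig}, &
\p{wrap}&:=\p{top}\wedge\X\p{main},\\
\End\psi&:=\neg\p{last}\U(\p{last}\wedge\psi), &
\p{out}&:=\End\X\neg\p{main},\\
\p{same}&:=\textstyle\bigwedge_j(c_j\leftrightarrow\F\G c_j), &
\p{ans}&:=\F\G\p{dig}.
\end{align*}
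Thus $\p{top}$ marks the end of a block with address $W-1$, and $\End\psi$ evaluates $\psi$ at the end of the current block. The formula $\p{out}$ says that the play leaves there, and $\p{same}$ says that the current index is the index of the answer. Let $\Lambda$ be the conjunction of the following \LTL\ formulas:
\begin{align}
&\p{first}\wedge\bigl(\neg\p{dig}\U(\p{last}\wedge\neg\p{dig})\bigr)\label{l1}\\
&\G\bigl((\neg\p{main}\to\X\neg\p{main})\wedge(\p{main}\wedge\neg\p{last}\to\X\p{main})\wedge(\p{last}\to\X(\p{main}\leftrightarrow\neg\p{ch}))\bigr)\label{l2}\\
&\G\bigl(\p{main}\wedge\X\p{main}\to\textstyle\bigwedge_j\bigl((\X c_j)\leftrightarrow(c_j\oplus\bigwedge_{h<j}c_h)\bigr)\bigr)\label{l3}\\
&\G\bigl((\p{first}\to\p{car})\wedge\bigl(\p{main}\wedge\neg\p{last}\to((\X\p{car})\leftrightarrow(\p{car}\wedge\p{dig}))\bigr)\bigr)\label{l4}\\
&\G\bigl(\p{last}\to\textstyle\bigvee_{\gamma\in\Gamma}(\gamma\wedge\bigwedge_{\gamma'\ne\gamma}\neg\gamma')\bigr)\label{l5}\\
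&(\G\p{main})\to\bigl((\neg\p{top}\wedge(\p{last}\to\#))\U(\p{top}\wedge\iota)\bigr)\label{l6}\\
&\G\bigl(\p{main}\wedge\p{same}\wedge\p{out}\to(\p{ans}\leftrightarrow\p{dig})\bigr)\label{l7}\\
&\G\bigl(\p{main}\wedge\p{same}\wedge(\End\X\p{out})\to(\p{ans}\leftrightarrow(\p{dig}\oplus\p{car}))\bigr)\label{l8}
\end{align}
To check (S2), write $\p{ch}^1=\p{ch}$ and $\p{ch}^0=\neg\p{ch}$, and put
\begin{align*}
\p{bad}:={}&\bigl(\neg\p{wrap}\U(\p{wrap}\wedge\X\G\neg\p{wrap})\bigr)\wedge{}\\
&\bigvee_{\substack{x,y,z,\gamma\in\Gamma,\ \sigma\in\{0,1\}\\ \gamma\notin\Delta(x,y,z,\sigma)}}\Bigl(\End\bigl(x\wedge\X\End(y\wedge\X\End z)\bigr)\wedge\F\bigl(\p{last}\wedge\gamma\wedge\p{ch}^\sigma\wedge\X\neg\p{main}\bigr)\Bigr),\\
\p{diff}:={}&\neg\p{last}\U\bigl(\p{same}\wedge(\p{dig}\oplus\p{ans})\bigr).
\end{align*}
Both are evaluated at the first state of a block. The formula $\p{bad}$ says that the address wraps around exactly once, and that the play leaves at a block whose letter is not allowed by the first three blocks. The formula $\p{diff}$ says that the answer disagrees with the address of the first block. Finally,
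\begin{align*}
\Phi:=\A\Lambda&\wedge\A\G\Bigl(\p{main}\to\bigl(\E\X(\p{ok}\wedge\p{ch})\wedge\E\X(\p{ok}\wedge\neg\p{ch})\wedge\E(\p{same}\wedge\p{out})\bigr)\Bigr)\\
&\wedge\A\G\Bigl(\p{first}\to\str{a}\bigl(\G(\p{main}\to\X\p{ok})\wedge(\p{bad}\to\p{diff})\bigr)\Bigr).
\end{align*}
This formula can be built in polynomial time. Call a \CGS\ \emph{rigid} if, at each main state, at most one action of $a$ occurs in a decision leading to a state labeled $\p{ok}$.

\begin{lemma}\label{lem:sound}
If $\Phi$ has a rigid model, then the shift game has a solution.
\end{lemma}

\begin{proof}
For each main state $s$ and $\sigma\in\{0,1\}$, fix a successor $\p{next}_\sigma(s)$ satisfying $\p{ok}\wedge\p{ch}^\sigma$. Given $\sigma_0\sigma_1\ldots$, build a play $\pi$ from $s_0$ by applying $\p{next}_{\sigma_i}$ at the state of index $2^n-2$ in block $i$, and $\p{next}_0$ everywhere else. By \eqref{l1}--\eqref{l3}, this play stays in the main states and consists of blocks $0,1,2,\ldots$. The last state of block $i$ satisfies $\p{ch}^{\sigma_i}$. By~\eqref{l5} it carries a unique letter $w_i$, which depends only on $\sigma_0\ldots\sigma_i$. We show that these letters satisfy (S1) and (S2). Note that \eqref{l7} and~\eqref{l8} hold on the plays from every state, since all states are reachable.

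\emph{Addresses.} Block $0$ has address $0$ by~\eqref{l1}. Let $s$ and $s'$ be the states of some index $k$ in blocks $i$ and $i+1$. By the second conjunct of $\Phi$, some play $\pi'$ from $s'$ satisfies $\p{same}\wedge\p{out}$. By~\eqref{l7}, its answer digit is the value of $\p{dig}$ at $s'$. The play that follows $\pi$ from $s$ to $s'$ and continues as $\pi'$ has the same answer, and satisfies $\p{same}\wedge\End\X\p{out}$. By~\eqref{l8}, the answer digit is the value of $\p{dig}\oplus\p{car}$ at $s$. With~\eqref{l4}, this shows that block $i$ has address $i\bmod W$ for all $i$. So $\p{top}$ holds exactly at the ends of the blocks $i\equiv-1\pmod W$, and (S1) follows from~\eqref{l6}.

\emph{Condition} (S2). Suppose that it fails for $i$. Let $s$ be the first state of block $i$, and $t$ the last state of block $i+W$. Let $\nu$ be the track that follows $\pi$ from $s$ to $t$ and then moves to $\p{next}_1(t)$, which is not main by~\eqref{l2}. Let $g$ be a strategy of $a$ witnessing the third conjunct of $\Phi$ at $s$.

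We claim that $\nu$ is consistent with $g$. Consider a proper prefix of $\nu$ that is consistent with $g$. It ends in a main state. Since $g$ enforces $\G(\p{main}\to\X\p{ok})$, the action that it prescribes there leads only to states labeled $\p{ok}$. The next state of $\nu$ is also labeled $\p{ok}$. By rigidity, it is reached through that same action of $a$. The claim follows by induction.

Extend $\nu$ to an outcome of $g$. Exactly one of the numbers $i,\ldots,i+W-1$ is congruent to $-1$ modulo $W$, so this outcome satisfies $\p{bad}$. Hence it satisfies $\p{diff}$: if $k$ is the index of its answer, then its answer digit differs from the value of $\p{dig}$ at index $k$ in block $i$. On the other hand, its suffix from index $k$ in block $i+W$ satisfies $\p{same}\wedge\p{out}$. By~\eqref{l7}, the answer digit equals the value of $\p{dig}$ there. This is impossible, as the two blocks have the same address.
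\end{proof}

\begin{lemma}\label{lem:complete}
If the shift game has a solution, then $\Phi$ has a model $\GS_0$ in which $\p{ok}$ holds everywhere, the main states have profile $\one^{+b}$, and the other states have profile $\one^{+a}$. The two actions of $b$ at a main state lead to states satisfying $\neg\p{ch}$ and $\p{ch}$, respectively.
\end{lemma}

\begin{proof}
Let $f$ be a solution. The main states are the words $v\in\{0,1\}^*$ that have $0$ at every position divisible by $2^n$, positions being numbered from $1$. The empty word is initial. Let $|v|=i\cdot2^n+k$ with $0\le k<2^n$. Then $v$ has index $k$, its values of $\p{dig}$ and $\p{car}$ are those prescribed by the address $i\bmod W$, and $\p{ch}$ holds iff $v$ ends in $1$. If $k=2^n-1$, then $v$ carries the letter $f(\sigma_0\ldots\sigma_i)$, where $\sigma_h$ is the symbol of $v$ at position $(h+1)2^n-1$. The actions of $b$ lead to $v0$ and $v1$, except that for $k=2^n-1$ the second action leads to the state $(i\bmod W,0)$ defined next.

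The non-main states are the pairs $(\alpha,k)$ with $0\le\alpha<W$ and $0\le k<2^n$. Such a state has index $k$, satisfies $\p{ch}$, and has as its value of $\p{dig}$ the digit of weight $2^k$ of $\alpha$. The two actions of $a$ lead to $(\alpha,k)$ and to $(\alpha,\min(k+1,2^n-1))$.

A play that enters $(\alpha,0)$ eventually stays in some $(\alpha,k)$, and so answers with the index $k$ and the corresponding digit of $\alpha$. Moreover, $a$ can obtain any $k$. This gives \eqref{l7}, \eqref{l8} and $\E(\p{same}\wedge\p{out})$. Formula~\eqref{l6} follows from (S1), and the rest of the first two conjuncts of $\Phi$ holds by construction.

For the third conjunct, start at the first state of a block $i$, and let $a$ play as follows. If the play enters $(\alpha,0)$ with $\alpha\ne i\bmod W$, then $a$ moves to an index at which the two addresses differ and stays there. Such outcomes satisfy $\p{diff}$. Suppose that some other outcome satisfies $\p{bad}$. Then it leaves at the end of a block $j$ with $j\equiv i\pmod W$. Since $\p{wrap}$ holds exactly once, $j=i+W$. But then the second conjunct of $\p{bad}$ contradicts (S2).
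\end{proof}

\noindent\textbf{Enforcing rigidity.}
For turn-based games it would suffice to require $\str{b}\X\p{ch}\wedge\str{b}\X\neg\p{ch}$ at all main states, since this leaves $a$ with a single action. For general $D$, we use up all the actions of $a$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We claim that there are distinct active agents $a,b$ and a profile $u\in D$ with $u(b)\ge2$ and $u^{+a}\notin D$. Suppose not. Then a profile of $D$ can be increased at any active agent, as long as some other agent has at least two actions. Starting from $\one^{+b}$ for an active $b$, we first obtain a profile with two entries equal to $2$. From then on, every active entry can be increased at will. As $D$ is downward closed, it is unconstrained, contrary to the hypothesis.

Build $\Phi$ for these agents $a$ and $b$. Take propositions $p_{i,j}$ for $i\in\Ag$ and $j\in[u(i)]$, all fresh except that $p_{a,1}$ is $\p{ok}$. Let
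\[
\Psi:=\A\G\Bigl(\p{main}\to\bigwedge_{i\in\Ag}\ \bigwedge_{j\in[u(i)]}\str{i}\X\bigl(p_{i,j}\wedge\textstyle\bigwedge_{j'\ne j}\neg p_{i,j'}\bigr)\Bigr).
\]
We show that $\Phi\wedge\Psi$ has a $D$-model iff the shift game has a solution. By Lemma~\ref{lem:shift}, this proves the theorem.

Consider a main state $s$ in a $D$-model of $\Phi\wedge\Psi$. The $u(i)$ requirements on agent $i$ are mutually exclusive, so they are witnessed by distinct actions. Hence $m_s\ge u$. Since $u^{+a}\notin D$ and $D$ is downward closed, $m_s(a)=u(a)$. So every action of $a$ witnesses one of the requirements, and only the witness for $j=1$ can lead to a state labeled $\p{ok}$. The model is therefore rigid, and Lemma~\ref{lem:sound} gives a solution.

Conversely, given a solution, we modify the model $\GS_0$ of Lemma~\ref{lem:complete} so that it records the last decision. The new states are the pairs $(s,d)$ with $s$ a state of $\GS_0$ and $d\in\Dc(u)$, as far as they are reachable from $(s_0,\one)$. The label of $(s,d)$ is that of $s$, with $\p{ok}$ removed and the propositions $p_{i,d(i)}$ added. If $s$ is main, the profile is $u$, and a decision $d'$ leads to $(s',d')$, where $s'$ is the successor of $s$ under the action $\min(d'(b),2)$ of $b$. If $s$ is not main, the profile is $\one^{+a}$, and the transitions are those of $\GS_0$, with second component $\one$.

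This is a $D$-structure, and it satisfies $\Psi$. Its plays project to plays of $\GS_0$. Conversely, each play of $\GS_0$ from $s$ lifts to a play from $(s,d)$ on which $\p{ok}$ holds after the first state. So the first two conjuncts of $\Phi$ remain true. The third remains true because $a$ can play action $1$ at the main states, and as in $\GS_0$ elsewhere.
\end{proof}

The reduction also shows that the model size in Theorem~\ref{thm:upper} has the right number of exponentials.

\begin{corollary}\label{cor:size}
Under the hypotheses of Theorem~\ref{thm:lower}, there are formulas $\varphi_n$ of size polynomial in $n$ that have $D$-models, but none with fewer than $2^{2^{2^n}}$ states.
\end{corollary}

\begin{proof}
Take a deterministic machine of size polynomial in $n$ that marks off $2^{2^n}$ cells, runs a binary counter through all its values on them, and accepts. It passes through at least $2^{2^{2^n}}$ distinct configurations. Let $\varphi_n$ be the formula $\Phi\wedge\Psi$ for the corresponding shift game, whose parameter can be taken polynomial in $n$. In any $D$-model, consider the play $\pi$ from the proof of Lemma~\ref{lem:sound} for the sequence $000\ldots$. It is obtained by iterating $\p{next}_0$, so each of its states determines the rest of it. Its letters spell out the computation of the machine. Hence distinct configurations begin at distinct states.
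\end{proof}

\section{Conclusion}

We have determined the complexity of \ATLs\ satisfiability for every class of games defined by the numbers of actions available at a state. With two or more active agents, Schewe's \TWOEXP\ bound holds exactly when these agents can move simultaneously with arbitrarily many actions. In all other cases, including turn-based games and fixed action alphabets, the problem is \THREEEXP-complete. By the time hierarchy theorem, turn-based satisfiability therefore has no polynomial-time reduction to concurrent satisfiability.

For turn-based games, the hardness depends on long stretches of a play in which one agent does not move, and it disappears under an exponential bound on their length. The lower bound applies to every logic that contains \ATLs\ with a polynomial translation. A natural next question is whether the upper bound of Theorem~\ref{thm:upper} extends to One-Goal Strategy Logic, where several quantifiers alternate within a single move.

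\end{document}
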